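# The complete Pick constant of a kernel, or of a pair of kernels, is uncomputable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kernels for which the matrix Pick theorem holds are described by the McCullough–Quiggin theorem. For pairs of kernels, Shimorin's factorization is sufficient, and McCullough and Tsikalas showed that it is necessary in the diagonal holomorphic case. We prove that these results have no quantitative analogue once the interpolant is allowed to be larger by a constant factor. For any $\varepsilon>0$ and any large $K$, no algorithm can distinguish the pairs for which Pick's theorem holds with constant $1+\varepsilon$ from those for which the best constant is at least $K$. The same is true for a single kernel, with $4$ in place of $1+\varepsilon$. Both statements hold for rational matrices and for holomorphic kernels on the disc. We deduce that Shimorin's factorization is not stable. We also construct a kernel for which Pick's theorem holds with constant $4$ for matrices of all sizes, but with no constant for data in a certain von Neumann algebra. The proofs turn the nonlocal games of $\mathrm{MIP}^*=\mathrm{RE}$ into Carathéodory–Fejér problems in one variable.

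## 1. Introduction

When does a single matrix inequality decide whether prescribed values are taken by a multiplier of small norm? Let $k,\ell$ be kernels on a set $X$, non-vanishing on the diagonal, with Hilbert function spaces $\mathcal H_k,\mathcal H_\ell$. For a finite set $Y\subseteq X$ and a function $W$ from $Y$ to the $N\times N$ matrices $\mathbb M_N$, let $\|W\|_Y$ be the infimum of the $t\ge0$ for which
$$\big[\,t^2\ell(z,w)I-k(z,w)W(z)W(w)^*\,\big]_{z,w\in Y}\succeq0 .$$
Every multiplier from $\mathcal H_k\otimes\mathbb C^N$ to $\mathcal H_\ell\otimes\mathbb C^N$ that extends $W$ has norm at least $\|W\|_Y$. When $k=\ell$ is the Szegő kernel, the matrix form of Pick's theorem says that this bound is attained.

**Definition 1.1.** Let $\mathcal P_N(k,\ell)\in[1,\infty]$ be the infimum of the $C\geq 1$ such that every $W:Y\to\mathbb M_N$, with $Y$ finite and $\|W\|_Y\le1$, extends to a multiplier of norm at most $C$. The *complete Pick constant* of the pair is
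$$\mathcal P(k,\ell)=\sup_N\mathcal P_N(k,\ell).$$
We write $\mathcal P(k)$ for $\mathcal P(k,k)$. Requiring the data and the multiplier to take values in a von Neumann algebra $\mathcal N$ defines $\mathcal P_{\mathcal N}$.

Complete Pick kernels and pairs are those with $\mathcal P=1$. By work of McCullough [M1, M2], Quiggin [Q] and Agler and McCarthy [AM], a non-vanishing kernel has $\mathcal P(k)=1$ exactly when every matrix $[1/k(z_i,z_j)]$ has one positive eigenvalue. Shimorin [S] proved that $\mathcal P(k,\ell)=1$ if $k=(1-h)s$ and $\ell=gs$, where $g,h$ are kernels and $s$ is a complete Pick kernel. McCullough and Tsikalas [MT] proved the converse for diagonal holomorphic pairs, and computed $s$ by a recursion on the coefficients of $k$. Related criteria for Beurling's theorem appear in [LMT].

In function theory one often needs only $\mathcal P<\infty$. This condition already describes the traces of multipliers on arbitrary sets, and it does not depend on the choice among equivalent norms. It holds for the Hardy spaces of smoothly bounded planar domains [ARS] and for many radially weighted Besov spaces [AHMR], in both cases because there is an equivalent complete Pick norm. It is therefore natural to seek a McCullough–Quiggin theorem, or a Shimorin factorization, that governs Pick's theorem up to a constant. We show that no criterion with uniform constants can exist.

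### 1.1. The main theorem

A *rational kernel* is a positive definite symmetric matrix with rational entries, viewed as a kernel on a finite set. We call a holomorphic kernel on the unit disc $\mathbb D$ *explicit* if its matrix of Taylor coefficients consists of a finite block of real algebraic numbers, followed by diagonal entries $c\rho^{2n}/n^2$ with $c,\rho$ rational. Kernels of either kind are specified by finitely many integers.

**Theorem 1.2.** *There is an algorithm that, given a Turing machine and rational numbers $\varepsilon>0$ and $K\ge1$, produces a pair $(k,\ell)$ of rational kernels and a rational kernel $\kappa$ with the following properties.*

1. *If the machine never halts, then $\mathcal P(k,\ell)\le1+\varepsilon$ and $\mathcal P(\kappa)\le4$.*
2. *If the machine halts, then $\mathcal P(k,\ell)\ge K$ and $\mathcal P(\kappa)\ge K$.*

*The same holds with explicit holomorphic kernels on $\mathbb D$ in place of rational ones. In that case $k$ is diagonal and $\kappa(\cdot,0)=1$.*

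The bounds in (1) do not depend on $K$. For this reason the theorem excludes even very crude estimates of $\mathcal P$.

**Corollary 1.3.** *The constant $\mathcal P$ is unbounded on every recursively enumerable set of rational kernels that contains all those with $\mathcal P\le4$. The same holds for pairs, with $1+\varepsilon$ in place of $4$. In particular, no computable real function of a rational kernel is bounded above on exactly the same sets as $\mathcal P$.*

By Tarski's decision procedure for the real field, Corollary 1.3 applies to any test that can be written effectively using polynomial inequalities and quantifiers over finitely many auxiliary matrices. For example, let $N(n)$ be any computable function. Then $\mathcal P$ is unbounded on the class of kernels which, on $n$ points, satisfy $\mathcal P_{N(n)}\le4$.

### 1.2. Shimorin's factorization is not stable

Put $k^z(u,v)=k(u,v)-k(u,z)k(z,v)/k(z,z)$. A *Shimorin certificate* for $(k,\ell)$ is a family of positive semidefinite functions $p[z]$, $z\in X$, with
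$$\ell^z\succeq p[z]\ell,\qquad k^z\preceq p[z]k .$$
Shimorin's factorization produces a certificate, and a certificate implies $\mathcal P=1$ [MT, Sections 3 and 4]. Call two pairs *equivalent* if they define the same two function spaces with equivalent norms.

**Corollary 1.4.** *For every $\varepsilon>0$ there is a pair of kernels on a countable set with $\mathcal P(k,\ell)\le1+\varepsilon$ that is not equivalent to any pair with a Shimorin certificate.*

### 1.3. Data in a von Neumann algebra

Our construction also separates matrix-valued interpolation from interpolation inside an operator algebra.

**Theorem 1.5.** *There are a kernel $\kappa$ on a countable set and a von Neumann algebra $\mathcal N$ with $\mathcal P(\kappa)\le4$ and $\mathcal P_{\mathcal N}(\kappa)=\infty$. For every $\varepsilon>0$ there is also a pair with $\mathcal P(k,\ell)\le1+\varepsilon$ and $\mathcal P_{\mathcal N}(k,\ell)=\infty$.*

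The one deep result we use is the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of Ji, Natarajan, Vidick, Wright and Yuen [JNVWY]. For other uncomputability results drawn from it, see [GH] and the survey [G]. The connection between matrix completion problems and Connes' embedding problem was found by Farenick, Kavruk and Paulsen [FKP] and by Kavruk [K]. From [MT] we take the idea of reaching the Pick problem through Carathéodory–Fejér interpolation, by letting nodes coalesce.

The main difficulty here is that $\mathcal P$ is a supremum over *all* sets of nodes. A hard completion problem must be planted at one set, while every set is kept under a bound that does not depend on the size of that problem.

### 1.4. Reader's guide

Section 2 contains background. In Section 3 a game is converted into a completion problem for linear pencils, and its gap is amplified. Section 4 constructs kernels on a disc with a prescribed Carathéodory–Fejér problem. The results above are proved in Section 5. Section 6 lists some questions that we leave open.

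## 2. Preliminaries

For a family $w=(w_n)$ of operators, $|w|=\|\sum w_n^*w_n\|^{1/2}$ denotes the norm of the column $w$. Scalar matrices act on such columns in the usual way, and we suppress tensor products with the identity.

### 2.1. Pick constants

Let $P_Y$ be the projection of $\mathcal H_\ell$ onto $\operatorname{span}\{\ell_y:y\in Y\}$. Since $M_\Phi^*(\ell_y\otimes v)=k_y\otimes\Phi(y)^*v$, every multiplier satisfies
$$\|\Phi\|_Y=\|P_YM_\Phi\|.\tag{2.1}$$

**Lemma 2.1.** *The following hold for $\mathcal P$ and for each $\mathcal P_{\mathcal N}$.*

1. *Restricting both kernels to a subset does not increase the constant.*
2. *The constant of a direct sum of pairs, on the disjoint union of their sets, is the supremum of their constants.*
3. *If $k\preceq k'\preceq tk$ and $\ell\preceq\ell'\preceq t\ell$, the constants of the two pairs differ by a factor of at most $t$.*

*Proof.* Multipliers restrict without increase of norm. On a direct sum, the multiplier norm is the supremum of the norms on the summands. In (3), each norm $\|W\|_Y$, and hence each multiplier norm, changes by a factor of at most $\sqrt t$. ∎

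### 2.2. Matrix completions

Parrott's lemma [P] says that the missing corner of a $2\times2$ block matrix can be filled so that the norm is the larger of the norms of the known row and the known column. Iterating it gives the matrix Carathéodory–Fejér theorem: a finite lower triangular block Toeplitz matrix extends, with the same norm, to such a matrix of any larger size.

### 2.3. Nonlocal games

A *game* $G$ consists of finite sets $Q$ and $O$, a rational probability distribution $\pi$ on $Q^2$, and a function $V:Q^2\times O^2\to\{0,1\}$.

A *strategy* consists of a unit vector $\psi$ in a Hilbert space and positive operators $A_{q,a},B_{r,b}$ on that space, where $q,r\in Q$ and $a,b\in O$. One requires $\sum_aA_{q,a}=\sum_bB_{r,b}=I$, and that each $A_{q,a}$ commute with each $B_{r,b}$. The strategy is *over* a von Neumann algebra $\mathcal M$ if $\mathcal M$ contains the $A_{q,a}$ and commutes with the $B_{r,b}$.

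Put $n=|Q|$ and
$$g(q,a,r,b)=n\,\pi(q,r)V(q,r,a,b),\qquad H_{r,b}=\sum_{q,a}g(q,a,r,b)A_{q,a}.\tag{2.2}$$
Then $0\preceq H_{r,b}\preceq nI$. The *value* of the strategy is $\frac1n\sum_{r,b}\langle H_{r,b}B_{r,b}\psi,\psi\rangle$. Let $\omega(G)$ be the supremum of the values of strategies over $\mathbb M_N\otimes I$ on $\mathbb C^N\otimes\mathbb C^N$, for all $N$. By Naimark's theorem, $\omega(G)$ is unchanged if the operators are required to be projections.

**Theorem 2.2** ([JNVWY]).

1. *From a Turing machine one can compute a game $G$ such that $\omega(G)=1$ if the machine halts and $\omega(G)\le\frac12$ otherwise.*
2. *There is a game with $\omega(G)\le\frac12$ that has infinite-dimensional strategies of value arbitrarily close to $1$.*

The next lemma is a dual form of the standard steering argument [HJW].

**Lemma 2.3.** *Suppose $A_{q,a}\in\mathbb M_N$ are positive and $\sum_aA_{q,a}\preceq I$ for each $q$. Define $H_{r,b}$ by (2.2). Then there are Hermitian $D_r\in\mathbb M_N$ with*
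$$\sum_rD_r=0,\qquad\|D_r\|\le n,\qquad H_{r,b}+D_r\preceq\omega(G)I .$$

*Proof.* Enlarging the $A_{q,a}$, we may assume that $\sum_aA_{q,a}=I$. Over Hermitian tuples with $\sum_rD_r=0$, minimize the largest eigenvalue of $\bigoplus_{r,b}(H_{r,b}+D_r)$. If that eigenvalue is at most $t$, then $-(n-1)tI\preceq D_r\preceq tI$. So the minimum $\lambda$ is attained, and it suffices to prove $\lambda\le\omega(G)$.

By the minimax theorem, $\lambda=\sum_{r,b}\operatorname{tr}(H_{r,b}\sigma_{r,b})$ for some positive $\sigma_{r,b}$ of total trace $1$, with $\sum_b\sigma_{r,b}$ independent of $r$. Write this common sum as $\sigma/n$. Then $n\sigma_{r,b}=\sigma^{1/2}C_{r,b}\sigma^{1/2}$ for positive $C_{r,b}$ with $\sum_bC_{r,b}=I$.

Identify $\mathbb C^N\otimes\mathbb C^N$ with the Hilbert–Schmidt matrices. Let $A_{q,a}$ act on the left, let $C_{r,b}$ act on the right, and take $\psi=\sigma^{1/2}$. This strategy has value $\lambda$. ∎

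## 3. From Games to Completion Problems

A *pencil* is an expression $L(c)=\sum_pL^{(p)}\otimes c_p$, where the $L^{(p)}$ are rectangular matrices of one size with real algebraic entries. This section is devoted to the following result.

**Proposition 3.1.** *Given a game $G$ and rational numbers $0<\varepsilon\le\frac12$ and $K$, one can compute integers $m\geq1$ and $1\le p_0\le d$, and pencils $L_1,\dots,L_d$ with $L_p$ involving only $c_1,\dots,c_p$, such that the following hold.*

1. *Suppose $\omega(G)\le\frac12$. Let $0\le p\le d$, and let $c_1,\dots,c_p\in\mathbb M_N$ be contractions with $\|L_i(c)\|\le1$ for $i<p$. Then there are $c_{p+1},\dots,c_d\in\mathbb M_N$ with*
$$|(c_{p+1},\dots,c_d)|\le\varepsilon,\qquad\|L_i(c)\|\le1+\varepsilon\quad(1\le i\le d).$$
2. *Suppose $G$ has a strategy over $\mathcal M$ of value at least $\frac78$, and let $\mathcal N=\mathcal M^{\bar\otimes m}$. Then there are $c_1,\dots,c_{p_0}\in\mathcal N$, with $|c|\le1$ and $\|L_i(c)\|\le1$ for $i\le p_0$, such that $\|L_d(c)\|\ge K$ for all choices of $c_{p_0+1},\dots,c_d\in\mathcal N$.*

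We first encode the game with a small gap, and then amplify the gap by tensor powers.

### 3.1. One round

A *partitioned set* is a finite set $\mathsf I$ divided into blocks. We write $[i]$ for the block containing $i$. For operators $x=(x_i)_{i\in\mathsf I}$ of a common size, put
$$\|x\|=\max_{\beta\text{ a block}}|(x_i)_{i\in\beta}| .$$
A product of partitioned sets is partitioned by the products of blocks.

**Lemma 3.2.** *Given $G$ and a rational $\alpha>0$, one can compute partitioned sets $\mathsf I,\mathsf Z,\mathsf J$, a number $\gamma>1$, and real algebraic matrices $T'$ and $T''$, of sizes $\mathsf J\times\mathsf I$ and $\mathsf J\times\mathsf Z$, such that $T(x,z)=T'x+T''z$ has the following properties.*

*(a) $\|T(x,z)\|\le(1+\alpha)\max(\|x\|,\|z\|)$.*

*(b) Suppose $\omega(G)\le\frac12$ and the $x_i$ are $s\times t$ matrices with $s\ge t$. Then there is a $z$ with $\|z\|\le\|x\|$ and $\|T(x,z)\|\le\|x\|$.*

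*(c) Suppose $G$ has a strategy over $\mathcal M$ of value at least $\frac78$. Then there are $x\in\mathcal M^{\mathsf I}$ with $\|x\|=1$, and vectors with $\sum_\beta\|\xi_\beta\|^2=\sum_{j}\|\eta_j\|^2=1$, such that the functional*
$$F(y)=\sum_{j\in\mathsf J}\langle y_j\xi_{[j]},\eta_j\rangle\tag{3.1}$$
*satisfies $F(T'x)\ge\gamma$, and $F(T''z)=0$ for all $z\in\mathcal M^{\mathsf Z}$.*

*Proof.* Let $\mathsf I=\{0\}\cup(Q\times O)$, with blocks $\{0\}$ and $\{q\}\times O$. Let $\mathsf Z=Q$, with singleton blocks. Let $\mathsf J=Q\times O\times\mathsf I$, with blocks $\{(r,b)\}\times\mathsf I$. Put
$$\delta=\min\Big(\frac\alpha{3n},\frac1{2n^2}\Big),\qquad\theta=\big(1+\tfrac32\delta\big)^{1/2},\qquad\gamma=\theta^{-1}\big(1+\tfrac74\delta\big)^{1/2}.$$
With $\bar z=\frac1n\sum_rz_r$, define $y=T(x,z)$ by
$$\theta y_{r,b,0}=x_0+\delta n(z_r-\bar z),\qquad\theta y_{r,b,(q,a)}=\sqrt{2\delta\,g(q,a,r,b)}\;x_{q,a}.$$
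Form $H_{r,b}$ from $A_{q,a}=x_{q,a}^*x_{q,a}$. Then
$$\theta^2\sum_{i\in\mathsf I}y_{r,b,i}^*y_{r,b,i}=\big(x_0+\delta n(z_r-\bar z)\big)^*\big(x_0+\delta n(z_r-\bar z)\big)+2\delta H_{r,b}.\tag{3.2}$$
If $\|x\|,\|z\|\le1$, the right side is at most $(1+2n\delta)^2+2n\delta\le(1+3n\delta)^2$. This proves (a).

For (b), we may assume $\|x\|=1$. The set of $x$ admitting a $z$ with $\|z\|,\|T(x,z)\|\le1$ is convex. Since $s\ge t$, the contraction $x_0$ is an average of two isometries. We may therefore assume that $x_0$ is an isometry. Take $D_r$ from Lemma 2.3 and put $z_r=x_0D_r/n$. Then $\|z\|\le1$ and $\bar z=0$, and (3.2) becomes
$$I+2\delta(D_r+H_{r,b})+\delta^2D_r^2\preceq(1+\delta+\delta^2n^2)I\preceq\theta^2I .$$

For (c), let $v\geq\frac78$ be the value of the strategy. Put
$$x_0=I,\qquad x_{q,a}=A_{q,a}^{1/2},\qquad \xi_{r,b}=n^{-1/2}B_{r,b}^{1/2}\psi .$$
By (3.2), the vectors $(T'x)_j\xi_{[j]}$ have total squared norm $\theta^{-2}(1+2\delta v)\ge\gamma^2$. Normalize this family to obtain the $\eta_j$. Then $F(T'x)\ge\gamma$. Since $\mathcal M$ commutes with the $B_{r,b}$, the number $F(T''z)$ is a constant multiple of
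$$\sum_{r,b}\langle(z_r-\bar z)\xi_{r,b},\xi_{r,b}\rangle=\frac1n\sum_r\langle(z_r-\bar z)\psi,\psi\rangle=0.\qquad∎$$

### 3.2. Many rounds

Fix $m\ge1$. Consider free variables $y_0$, indexed by $\mathsf I^m$, and $z_s$, indexed by $\mathsf J^{s-1}\times\mathsf Z\times\mathsf I^{m-s}$, for $1\le s\le m$. Define $y_s$, indexed by $\mathsf J^s\times\mathsf I^{m-s}$, by
$$y_s=T'_{(s)}y_{s-1}+T''_{(s)}z_s .$$
The subscript $(s)$ means that the matrix acts on the $s$-th index.

**Lemma 3.3.**

*(a) $\|y_s\|\le(1+\alpha)\max(\|y_{s-1}\|,\|z_s\|)$.*

*(b) If $\omega(G)\le\frac12$ and $y_{s-1}$ has entries in $\mathbb M_N$, then $z_s$ can be chosen with entries in $\mathbb M_N$ so that $\|z_s\|,\|y_s\|\le\|y_{s-1}\|$.*

*(c) In the situation of Lemma 3.2(c), let $y_0=x^{\otimes m}$. Then $\|y_0\|=1$, and $\|y_m\|\ge\gamma^m$ for all $z_1,\dots,z_m$ with entries in $\mathcal M^{\bar\otimes m}$.*

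*Proof.* Fix a block of the product of the $m-1$ factors other than the $s$-th, and stack the entries along this block into columns. We obtain a family of tall matrices indexed by the $s$-th factor. The norm of the original family is the maximum, over all such blocks, of the norms of the stacked families. Applying Lemma 3.2 to each block separately gives (a) and (b).

For (c), the functional $F^{\otimes m}$ again has the form (3.1), with tensor products of the original vectors. It is normal, and $|F^{\otimes m}(y)|\le\|y\|$ by the Cauchy–Schwarz inequality. We have
$$y_m=(T'x)^{\otimes m}+\sum_{s=1}^m\big(I^{\otimes(s-1)}\otimes T''\otimes T'^{\otimes(m-s)}\big)z_s .$$
Since $F\circ T''=0$, the functional $F^{\otimes m}$ annihilates each term of the sum. This is clear for elementary tensors, and follows in general by normality. Hence $\|y_m\|\ge F(T'x)^m\ge\gamma^m$. ∎

### 3.3. Prescribing the variables slowly

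It remains to split each variable into many small increments. A single increment then has little effect, and a variable spread evenly over its increments has small column norm.

*Proof of Proposition 3.1.* Take $\alpha=\varepsilon/3$, so that $(1+\alpha)^2\le1+\varepsilon$. Choose $m$ with $\gamma^m\ge K$.

List the entries of $y_0,z_1,\dots,z_m$, in this order, as $v=(v_1,\dots,v_M)$, and put
$$\|v\|=\max(\|y_0\|,\|z_1\|,\dots,\|z_m\|).$$
This norm does not increase when the entries are multiplied by numbers in $[0,1]$.

Choose an integer $h\ge4M/(\alpha\varepsilon)^2$, let $d=Mh$, and substitute
$$v_i=\alpha\,(c_{(i-1)h+1}+\dots+c_{ih}).$$
To *spread* $v_i$ is to set these $h$ variables equal to $v_i/(\alpha h)$. Spreading any collection of entries of norm at most $2$ produces a column of norm at most $(4M/(\alpha^2h))^{1/2}\le\varepsilon$.

The variables $c_p$ fall into consecutive *stages* $0,1,\dots,m$, corresponding to $y_0,z_1,\dots,z_m$. Let $v^{(p)}$ be the value of $v$ at $(c_1,\dots,c_p,0,\dots,0)$. Taking a direct sum of block columns, we obtain a pencil $L_p$ in $c_1,\dots,c_p$ with
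$$\|L_p(c)\|=\max\big(\{\|v^{(p)}\|\}\cup\{\|y_s\|:\text{stage }s\text{ ends at or before }p\}\big).$$

We prove (1). If $p=0$, take $c=0$. Otherwise, let $c_p$ lie in stage $s$. The hypothesis gives $\|v^{(p-1)}\|\le1$, and $\|y_{s'}\|\le1$ for $s'<s$. Since $\|c_p\|\le1$, we get $\|v^{(p)}\|\le1+\alpha$.

Fill the rest of stage $s$ with zeros. Then $\|y_s\|\le(1+\alpha)^2\le1+\varepsilon$, directly if $s=0$ and by Lemma 3.3(a) otherwise. Choose $z_{s+1},\dots,z_m$ successively by Lemma 3.3(b), and spread them. Now $v$ and all of $y_0,\dots,y_m$ have norm at most $1+\varepsilon$. For $i\ge p$, the entries of $v^{(i)}$ are those of $v$ multiplied by numbers in $[0,1]$. Hence $\|L_i(c)\|\le1+\varepsilon$ for all $i$.

For (2), let $p_0$ be the end of stage $0$, spread $y_0=x^{\otimes m}$, and apply Lemma 3.3(c). ∎

## 4. Kernels with a Prescribed Carathéodory Problem

We now construct spaces of power series in which the product of two functions vanishing at $0$ is, up to a small error, a prescribed bilinear map.

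### 4.1. Schemes and their kernels

A *scheme* consists of an integer $e$ and, for each $1\le p\le e$, a finite and possibly empty list of symmetric bilinear forms on $\mathbb C^e$. The forms have real algebraic coefficients, and those in the $p$-th list involve only the first $p$ coordinates of each argument.

Let $D$ be an integer exceeding the total number of forms. Put $a_p=4^pD$ and $n_0=4a_e$. Label the forms in the $p$-th list by $2a_p+1,2a_p+2,\dots$, so that their labels lie strictly between $2a_p$ and $4a_p$. Let $R$ be the set of labels, and let $[\mu_n(p,q)]$ be the matrix of the form labelled $n$.

The sums $a_p+a_q$, for $p\le q$, are distinct. None of them lies in $R\cup\{a_1,\dots,a_e\}$. For $f=\sum f_nz^n$ and $n\in R$, put
$$\tau_n(f)=f_n+\sum_{p\le q}\mu_n(p,q)f_{a_p+a_q}.$$
This functional involves only $f_0,\dots,f_n$, and
$$\tau_n(z^{a_p}z^{a_q})=\mu_n(p,q).\tag{4.1}$$

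Let $\Lambda\ge1$ be a large integer. Given $S\subseteq\{1,\dots,e\}$, $R'\subseteq R$ and $\sigma>0$, define *coordinates*
$$\lambda_n(f)=\begin{cases}\sigma f_0,&n=0,\\ \Lambda^2f_n,&n=a_p,\ p\in S,\\ \Lambda^4\tau_n(f),&n\in R',\\ \Lambda^3nf_n,&\text{otherwise.}\end{cases}$$
Let $\mathcal H(S,R',\sigma)$ be the space with norm $\|f\|^2=\sum|\lambda_n(f)|^2$. As a set, it is the space $\mathcal S$ of analytic functions on $\mathbb D$ with
$$\|f\|_*^2=\sum(n+1)^2|f_n|^2<\infty .$$

We use these spaces in two ways.

- **Pair case.** Given $S,A\subseteq\{1,\dots,e\}$, let $\mathcal H_k=\mathcal H(S,\varnothing,1)$ and $\mathcal H_\ell=\mathcal H(A,R,\Lambda^3)$. Put $\chi=0$.
- **Single case.** Let $S=A=\{1,\dots,e\}$ and $\mathcal H_k=\mathcal H_\ell=\mathcal H(S,R,1)$. Put $\chi=1$.

We identify each space with the square summable sequences through its coordinates. The function $1\in\mathcal H_k$ has coordinates $(1,0,0,\dots)$.

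A bounded column $w=(w_n)_{n\ge0}$ of operators is the sequence of $\mathcal H_\ell$-coordinates of an operator-valued analytic function $\Phi_w$. Two such functions agree on $Y$ exactly when their columns have the same image under $P_Y$.

Let $\mathsf B(w)$ be the block matrix whose only non-zero entries are
$$\mathsf B(w)_{n,a_q}=\sum_{p\in A}\mu_n(p,q)w_{a_p},\qquad n\in R,\ q\in S.$$
Our model for multiplication by $\Phi_w$ is
$$\mathsf M(w)\xi=w\xi_0+\mathsf B(w)\xi+\chi\,(0,w_0\xi_1,w_0\xi_2,\dots).$$
It does not depend on $\Lambda$. Let $E_j$ be the projection onto the coordinates $0,\dots,j-1$. Then $E_j\mathsf M(w)$ depends only on $E_jw$, and it plays the role of the Carathéodory–Fejér matrix. Note that $\mathsf B(w)$ is a submatrix of $E_{n_0}\mathsf M(w)$.

**Proposition 4.1.** *Given the data above and a rational $\varepsilon>0$, one can compute $\Lambda$ and a rational $0<\rho<1$ such that the kernels $k,\ell$, restricted to $\rho\mathbb D$, have the following properties.*

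1. *Let $1+\chi\le C\le4$. Suppose that for every $1\le j\le n_0$ and every matrix column $w$ with $\|E_j\mathsf M(w)\|\le1$, there is a column $w'$ with $E_jw'=E_jw$ and $\|\mathsf M(w')\|\le C$. Then $\mathcal P(k,\ell)\le C+\varepsilon$.*
2. *Let $1\le j\le n_0$, and let $w=E_jw$ be a column over a von Neumann algebra $\mathcal N$ with $\|E_j\mathsf M(w)\|\le2$. Suppose $\|\mathsf B(w')\|\ge K$ for every column $w'$ over $\mathcal N$ with $E_jw'=w$. Then the restriction of $(k,\ell)$ to any $n_0$ points of $\rho\mathbb D$ has $\mathcal P_{\mathcal N}\ge(K-1)/6$.*

### 4.2. Two approximations

The proof of Proposition 4.1 uses two lemmas. Implied constants are computable from the scheme. They do not depend on $\Lambda$ or on the coefficient space. For example, $|w|\le\|\mathsf M(w)\|=O(|w|)$.

**Lemma 4.2.** *Each $\Phi_w$ is a multiplier, and $\|M_{\Phi_w}-\mathsf M(w)\|=O(\Lambda^{-1})|w|$.*

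*Proof.* We have
$$\sum_{i+j=n}\frac{(n+1)^2}{(i+1)^2(j+1)^2}\le\sum_{i+j=n}\Big(\frac1{i+1}+\frac1{j+1}\Big)^2<9 .$$
So multiplication has norm at most $3$ as a map from the Hilbert tensor product $\mathcal S\otimes\mathcal S$ to $\mathcal S$. It follows that
$$\|\Psi f\|_*\le3\|\Psi\|_*\|f\|_*\tag{4.2}$$
for operator-valued $\Psi$ and vector-valued $f$, where $\|\Psi\|_*=\sup_{\|v\|=1}\|\Psi v\|_*$.

Let $|w|=1$, and let $f$ be a vector-valued element of $\mathcal H_k$ of norm $1$, with coordinates $\xi$. Put $f'=f-\xi_0$ and $\Phi'=\Phi_w-\chi w_0$. Then
$$\Phi_wf=\Phi_w\xi_0+\chi w_0f'+\Phi'f' .$$
The first two terms have exactly the coordinates given by the first and last terms of $\mathsf M(w)\xi$.

Solving for the Taylor coefficients in terms of the coordinates gives, in the norm $\|\cdot\|_*$,
$$\Phi'=\Lambda^{-2}\sum_{p\in A}w_{a_p}z^{a_p}+O(\Lambda^{-3}),\qquad f'=\Lambda^{-2}\sum_{q\in S}\xi_{a_q}z^{a_q}+O(\Lambda^{-3}).$$
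By (4.2),
$$\Phi'f'=\Lambda^{-4}\sum_{p\in A,\,q\in S}w_{a_p}\xi_{a_q}z^{a_p+a_q}+O(\Lambda^{-5}).$$
The norm of $\mathcal H_\ell$ is $O(\Lambda^4)\|\cdot\|_*$, so the remainder is $O(\Lambda^{-1})$ in $\mathcal H_\ell$. By (4.1), the coordinates of the main term with index in $R$ are those of $\mathsf B(w)\xi$. Its other non-zero coordinates have indices $a_p+a_q$, and they are $O(\Lambda^{-1})$. ∎

**Lemma 4.3.** *Given $\Lambda$ and $\eta>0$, one can compute $\rho>0$ such that $\|P_Y-E_{|Y|}\|\le\eta$ whenever $Y\subseteq\rho\mathbb D$ and $|Y|\le n_0$.*

*Proof.* Let $Y=\{y_0,\dots,y_{j-1}\}$. The coordinates are triangular in the Taylor coefficients. Hence the range of $E_j$ is spanned by the vectors representing the independent functionals $f\mapsto f_i$, $i<j$. The range of $P_Y$ is spanned by those representing the divided differences $f\mapsto f[y_0,\dots,y_i]$, $i<j$.

For $\rho\le\frac14$, Cauchy's formula shows that $f[y_0,\dots,y_i]-f_i$ is the mean over the circle $|\zeta|=\frac12$ of
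$$\zeta f(\zeta)\Big(\prod_{t\le i}(\zeta-y_t)^{-1}-\zeta^{-i-1}\Big).$$
Thus corresponding vectors in the two spanning sets differ by at most a computable multiple of $\rho$, uniformly in $Y$. The Gram–Schmidt process finishes the proof. ∎

*Proof of Proposition 4.1.* Put $\eta=1/\Lambda$ and choose $\rho$ by Lemma 4.3. The estimates below determine how large $\Lambda$ must be.

Since $\mathcal H_\ell$ contains the polynomials, its kernel functions are linearly independent. So any data $W$ on a finite set $Y$ are interpolated by a unique $\Phi_w$ with $P_Yw=w$. The entries of $w$ are linear combinations of the values of $W$. Applying (2.1) to constant functions gives $|w|\le\|W\|_Y$.

(1) Let $\|W\|_Y\le1$ and take $w$ as above.

Suppose first that $j=|Y|\le n_0$. By (2.1) and the two lemmas, $\|E_j\mathsf M(w)\|\le1+O(\eta)$. The hypothesis gives $w'$ with $E_jw'=E_jw$ and
$$|w'|\le\|\mathsf M(w')\|\le C+O(\eta).$$
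Put
$$w''=w'+P_Y(w-w')=w'+(P_Y-E_j)(w-w').$$
Then $\Phi_{w''}$ interpolates $W$, and $|w''-w'|=O(\eta)$. So the multiplier norm of $\Phi_{w''}$ is at most $C+O(\eta)$.

Now suppose $|Y|>n_0$. Lemma 4.3, applied to an $n_0$-point subset of $Y$, gives $\|(I-P_Y)E_{n_0}\|\le\eta$. We also have $(I-P_Y)w=0$ and $\mathsf B(w)=E_{n_0}\mathsf B(w)$. Therefore $\|(I-P_Y)\mathsf M(w)\|\le\chi+O(\eta)$, and
$$\|M_{\Phi_w}\|\le\|P_YM_{\Phi_w}\|+\|(I-P_Y)M_{\Phi_w}\|\le1+\chi+O(\eta).$$

(2) Let $Y\subseteq X\subseteq\rho\mathbb D$ with $|Y|=j$ and $|X|=n_0$. Put $W=\Phi_w|_Y$. Then $|w|\le2$ and $\|W\|_Y\le2+O(\eta)\le3$.

Any $\mathcal N$-valued extension of $W$ to $X$ has the form $\Phi_u|_X$ with $|u|\le t$, where $t=\|\Phi_u\|_X$. Since $P_Y(u-w)=0$, we have $|E_j(u-w)|\le\eta(t+2)$. Apply the hypothesis to $w'=u-E_j(u-w)$. This gives
$$K\le\|E_{n_0}\mathsf M(w')\|\le t+O(\eta)(t+2)\le2t+1 .$$
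Hence $t\ge(K-1)/2$, while $\|W\|_Y\le3$. ∎

## 5. Proofs of the Main Results

We now combine the two constructions.

**Theorem 5.1.** *Given a game $G$ and rational numbers $0<\varepsilon\le\frac12$ and $K$, one can compute explicit holomorphic kernels $k,\ell,\kappa$ on $\mathbb D$, with $k$ diagonal and $\kappa(\cdot,0)=1$, and an integer $n_1$, such that the following hold.*

1. *If $\omega(G)\le\frac12$, then $\mathcal P(k,\ell)\le1+3\varepsilon$ and $\mathcal P(\kappa)\le1+\sqrt5+\varepsilon$.*
2. *Suppose $G$ has a strategy over $\mathcal M$ of value at least $\frac78$. Then there is a tensor power $\mathcal N$ of $\mathcal M$ such that the restrictions of $(k,\ell)$ and of $\kappa$ to any $n_1$ points have $\mathcal P_{\mathcal N}\ge(K-1)/6$.*

Take the pencils of Proposition 3.1. Put
$$L=L_1\oplus\dots\oplus L_d=\sum_pL^{(p)}\otimes c_p,$$
and let $\nu$ be the number of columns of $L$.

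We exhibit two schemes that satisfy the hypotheses of Proposition 4.1: one in the pair case with $C=1+2\varepsilon$, and one in the single case with $C=1+\sqrt5$. Rescaling $\rho\mathbb D$ to $\mathbb D$ then proves Theorem 5.1, with $n_1$ the larger of the two values of $n_0$.

### 5.1. A pair of kernels

Order the coordinates of $\mathbb C^e=\mathbb C^\nu\oplus\mathbb C^d$ as $(\phi,c_1,\dots,c_d)$. The lists attached to the coordinates of $\phi$ are empty. To $c_p$ attach those components of
$$\big((\phi,c),(\phi',c')\big)\longmapsto L(c)\phi'+L(c')\phi$$
that belong to the rows of $L_p$. Let $S$ index $\phi$ and let $A$ index $c$.

For a column $w$, write $c_p$ for its entry at the exponent $a_{\nu+p}$. Apart from zero rows and columns, $\mathsf B(w)=L(c)$.

Suppose $\omega(G)\le\frac12$ and $\|E_j\mathsf M(w)\|\le1$. Let $c_1,\dots,c_p$ be the variables with exponent less than $j$. They are contractions. For $i<p$, the rows of $L_i$ have labels below the exponent of $c_p$, so $\|L_i(c)\|\le1$. Choose $c_{p+1},\dots,c_d$ by Proposition 3.1(1). The resulting matrix $\mathsf B$ has norm at most $1+\varepsilon$.

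The rows of $\mathsf M(w')$ indexed by $\{n<j\}\cup R$ form the matrix
$$\begin{pmatrix}E_jw&E_j\mathsf B\\ u&(I-E_j)\mathsf B\end{pmatrix},\qquad u=(w'_n)_{n\in R,\ n\ge j}.$$
By Parrott's lemma, $u$ can be chosen so that this matrix has norm at most $1+\varepsilon$. Set all remaining entries of $w'$ equal to $0$. The other rows of $\mathsf M(w')$ contain only the column $(c_{p+1},\dots,c_d)$, which has norm at most $\varepsilon$. Thus $\|\mathsf M(w')\|\le1+2\varepsilon$, as Proposition 4.1(1) requires.

Suppose instead that there is a strategy of value at least $\frac78$. Let $w$ have the entries $c_1,\dots,c_{p_0}$ of Proposition 3.1(2), and zeros elsewhere. Let $j$ exceed the exponent of $c_{p_0}$ by one. Then $\|E_j\mathsf M(w)\|\le2$, and every continuation $w'$ over $\mathcal N$ has $\|\mathsf B(w')\|\ge\|L_d(c)\|\ge K$. So Proposition 4.1(2) applies.

### 5.2. A single kernel

When $k=\ell$, the coordinates $\phi$ also occur in multipliers. Commutativity then forces the second term $L(c')\phi$ into $\mathsf B(w)$, and this term may be very large. We make it small by replacing $\phi$ with Fejér means of a long sequence whose Toeplitz matrix is part of the data.

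Let $h$ be a large integer and $b=(2\nu+1)h$. For $\phi=(\phi_0,\dots,\phi_{b-1})$, let $\mathsf T(\phi)=[\phi_{i-i'}]$ be the lower triangular Toeplitz matrix of size $b$. Define a $\nu\times b$ matrix by
$$\Gamma_{s,t}=\beta^{-1}\Big(1-\frac{|t-2sh|}h\Big)_+,\qquad1\le s\le\nu,\quad0\le t<b,$$
where $\beta^2=\sum_{|t|<h}(1-|t|/h)^2\ge h/2$. The rows of $\Gamma$ are unit vectors with disjoint supports, so $\Gamma\Gamma^*=I$.

For $0\le s\le\nu$, let $\xi_s$ be $h^{-1/2}$ times the indicator of $[2sh,2sh+h)$. These vectors are orthonormal, and $\xi_s^*\mathsf T(\phi)\xi_0=\beta(\Gamma\phi)_s$ for $s\ge1$. Hence, for operator-valued $\phi$,
$$|\Gamma\phi|\le\beta^{-1}\|\mathsf T(\phi)\| .$$
Choose $h$ so large that $\sum_p\|L^{(p)}\|^2\le\varepsilon^2\beta^2$. Then
$$\mathsf U(\phi)=\big[\,L^{(1)}\Gamma\phi\ \cdots\ L^{(d)}\Gamma\phi\,\big]\quad\text{satisfies}\quad\|\mathsf U(\phi)\|\le\varepsilon\|\mathsf T(\phi)\|.\tag{5.1}$$

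Order the coordinates of $\mathbb C^e$ as $(\phi_0,\dots,\phi_{b-1},c_1,\dots,c_d)$. To $\phi_t$ attach the single form $\sum_{i\le t}\phi_i\phi'_{t-i}$. To $c_p$ attach those components of $L(c)\Gamma\phi'+L(c')\Gamma\phi$ that belong to the rows of $L_p$.

Write $\phi_t$ and $c_p$ for the entries of a column $w$ at the corresponding exponents. Then, apart from zero rows and columns,
$$\mathsf B(w)=\begin{pmatrix}\mathsf T(\phi)&0\\ L(c)\Gamma&\mathsf U(\phi)\end{pmatrix}.$$
Moreover,
$$\|\mathsf M(w)\|\le\|w_0\|+\big(|w|^2+\|\mathsf B(w)\|^2\big)^{1/2}.\tag{5.2}$$

Suppose $\omega(G)\le\frac12$ and $\|E_j\mathsf M(w)\|\le1$. Then $\|w_0\|$, $|E_jw|$ and $\|E_j\mathsf B(w)\|$ are all at most $1$. In the two cases below, every entry of $w'$ that is neither prescribed nor mentioned is $0$.

*Case 1: no $c_p$ has exponent less than $j$.* Take $c=0$. If no $\phi_t$ is prescribed either, take $\phi=0$.

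Otherwise, let $\phi_0,\dots,\phi_t$ be the prescribed ones. The first column of their Toeplitz matrix is part of $E_jw$. Its other columns form a shifted copy of the Toeplitz matrix of $\phi_0,\dots,\phi_{t-1}$, which is part of $E_j\mathsf B(w)$. So its norm is at most $\sqrt2$. By the Carathéodory–Fejér theorem, we can complete $\phi$ so that $|\phi|\le\|\mathsf T(\phi)\|\le\sqrt2$.

Then $|w'|^2\le3$. The matrix $\mathsf B(w')$ is block diagonal, so $\|\mathsf B(w')\|^2\le2$ by (5.1).

*Case 2: $c_1,\dots,c_p$ are prescribed, with $p\ge1$.* Now all of $\mathsf T(\phi)$ is part of $E_j\mathsf B(w)$, so $\|\mathsf T(\phi)\|\le1$. Since $\Gamma$ is a coisometry, we also have $\|L_i(c)\|\le1$ for $i<p$. Complete $c$ by Proposition 3.1(1). Then
$$|w'|^2+\|\mathsf B(w')\|^2\le(1+\varepsilon^2)+\big(1+(1+\varepsilon)^2+\varepsilon^2\big)\le5 .$$

In both cases (5.2) gives $\|\mathsf M(w')\|\le1+\sqrt5$.

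The hypothesis of Proposition 4.1(2) is verified as in Subsection 5.1. One takes $w_0=0$ and $\phi=0$, and uses $\|L(c)\Gamma\|=\|L(c)\|$. This completes the proof of Theorem 5.1. ∎

### 5.3. Consequences

*Proof of Theorem 1.2.* Apply Theorem 5.1 to the game of Theorem 2.2(1), with parameters $\varepsilon'=\min(\varepsilon,1)/7$ and $13K$. If the machine halts, there is a strategy of value at least $\frac78$ over a full matrix algebra. Its tensor powers are again full matrix algebras, so both constants are at least $2K$, already on any $n_1$ points. Together with Theorem 5.1(1), this proves the holomorphic statement.

Now restrict the kernels to $n_1$ rational points of $(-1,1)$. We obtain real positive definite matrices with computable entries. For each such matrix $k$, a search finds a rational $k'$ with $k\preceq k'\preceq(1+\varepsilon')k$. By Lemma 2.1, the constants of the new kernels are at least $K$ if the machine halts. If it does not, they are at most
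$$(1+3\varepsilon')(1+\varepsilon')\le1+\varepsilon\qquad\text{and}\qquad(1+\sqrt5+\varepsilon')(1+\varepsilon')<4,$$
respectively. ∎

*Proof of Corollary 1.3.* Suppose that $\mathcal P<K$ on such a set $\mathcal C$. Then a machine fails to halt if and only if the kernel $\kappa$ of Theorem 1.2 lies in $\mathcal C$. The non-halting machines would be recursively enumerable, which is false. The argument for pairs is the same.

Finally, let $f$ be computable and satisfy $f<B$ on $\{\mathcal P\le4\}$, with $B$ rational. The set $\{f<B\}$ is recursively enumerable, so $\mathcal P$ is unbounded on it. ∎

*Proof of Corollary 1.4.* For an integer $t\ge1$, let $\mathcal C_t$ be the set of rational pairs $(k,\ell)$ for which some pair $(k',\ell')$ with a Shimorin certificate satisfies $k\preceq k'\preceq tk$ and $\ell\preceq\ell'\preceq t\ell$. This set is decidable by Tarski's theorem. Since a certificate implies $\mathcal P=1$, Lemma 2.1(3) gives $\mathcal P\le t$ on $\mathcal C_t$.

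By Corollary 1.3, there is a rational pair $(k_t,\ell_t)\notin\mathcal C_t$ with $\mathcal P\le1+\varepsilon$. The direct sum of these pairs has $\mathcal P\le1+\varepsilon$. Certificates survive restriction to subsets and multiplication of the kernels by positive constants. So if the direct sum were equivalent to a pair with a certificate, we would have $(k_t,\ell_t)\in\mathcal C_t$ for large $t$. ∎

*Proof of Theorem 1.5.* Take the game of Theorem 2.2(2), and a strategy for it of value at least $\frac78$ over some $\mathcal M$. Put $\mathcal N=\bigoplus_{m\ge1}\mathcal M^{\bar\otimes m}$. Cutting an interpolant by a central projection shows that $\mathcal P_{\mathcal N}\ge\mathcal P_{\mathcal M^{\bar\otimes m}}$ for every $m$.

Apply Theorem 5.1 with $\min(\varepsilon,1)/3$ in place of $\varepsilon$, which we may assume rational, and with $K=1,2,\dots$. Restrict each of the resulting kernels to the corresponding number $n_1$ of points, and form direct sums. Lemma 2.1 gives the conclusion. ∎

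## 6. Open Questions

For a single rational kernel, the condition $\mathcal P=1$ is decidable. Our method says nothing about constants between $1$ and $1+\sqrt5$.

**Question 6.1.** Can $4$ be replaced by $1+\varepsilon$ in Theorem 1.2?

The kernels $\ell$ and $\kappa$ have finitely many non-zero Taylor coefficients off the diagonal, and the functionals $\tau_n$ depend on them. Theorem 1.2 therefore does not cover the diagonal pairs of [MT].

**Question 6.2.** Is there a computable estimate for $\mathcal P(k,\ell)$ when both kernels are explicit and diagonal?

Finally, Lemma 4.3 reduces all sets of nodes to a single chain of ideals. Tangential data give many more invariant subspaces, and our upper bounds do not apply to them.

**Question 6.3.** Does Theorem 1.2 hold for the best constant in the commutant lifting theorem?
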